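\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{property}{Property}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\cp}{\mathsf{B}}

\begin{document}

\title{Optimal Exact Cooperative Regenerating Codes between the Extreme Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the storage--bandwidth tradeoff of exact cooperative regenerating codes for $d=k$ and $\beta_1\ge2\beta_2$, where $\beta_1$ and $\beta_2$ are the link bandwidths in the two repair phases. The result holds for every $n$, every number $r$ of failures and every storage size. To our knowledge, the optimum under exact cooperative repair was previously known only where it equals the cut-set bound. The optimal codes are explicit, are described by multivariate polynomials, and work over any field of size $q\ge n$. The matching outer bound applies to nonlinear codes. It extends to all $k\le d$, and shows that for $k\ge3$ the cut-set bound is never tight along the whole tradeoff with $\beta_1\ge2\beta_2$. When $r$ divides $d$, we also bound how much any other division of the total bandwidth between the two phases can gain over our codes.
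\end{abstract}

\section{Introduction}
A distributed storage system spreads an encoded file over $n$ nodes so that any $k$ of them recover it. When a node fails, a newcomer rebuilds it from data sent by $d$ helper nodes. Dimakis et al.\ \cite{DGWWR} showed that the storage per node can be traded against the bandwidth of this repair, and introduced {\it regenerating codes} to achieve the tradeoff.

If $r$ nodes are repaired together, the newcomers can save bandwidth by helping each other \cite{Hu,KLS}. In a {\it cooperative regenerating code}, each newcomer first receives $\beta_1$ packets from each helper, and then $\beta_2$ packets from each of the other newcomers. Under {\it functional repair}, where the new contents may differ from the lost ones, the optimal tradeoff is given by a cut-set bound \cite{KLS,SH13}. Its corner points fall into two families, with $\beta_1=2\beta_2$ and $\beta_1=\beta_2$ respectively. The minimum bandwidth (MBCR) point belongs to the first family and the minimum storage (MSCR) point to the second.

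Under {\it exact repair} the lost contents must be restored. Both extreme points are still achievable. Exact MBCR codes were constructed by Shum and Hu \cite{SH11} for $d=k=n-r$, and by Wang and Zhang \cite{WZ} for all parameters using bivariate polynomials. Exact MSCR codes were constructed by Shum \cite{Shum} for $d=k$, and by Ye and Barg \cite{YB} in general. Wang and Zhang raised the question of whether the cut-set bound is tight for exact cooperative repair. Lee and Lee \cite{LL} proved a stronger outer bound for linear codes. Repair of several nodes at one central location is studied in \cite{ZW,EM19}. We know of no result that finds the optimum for $r\ge2$ and $\beta_2>0$ at a point where it differs from the cut-set bound.

More is known for a single failure. There the cut-set bound is not tight \cite{SRKR,Tian14}. For $d=k$, the determinant codes of Elyasi and Mohajer \cite{EM16} meet the linear outer bound of \cite{PK,Duursma}, and Tian \cite{Tian26} recently proved them optimal among all codes. For $d>k$, the best published constructions are those of \cite{EM20,DLW}.

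In this paper we solve the cooperative problem for $d=k$ and $\beta_1\ge2\beta_2$. Let $\Phi_k(\alpha,\beta)$ be the optimal file size for a single failure with $d=k$, given explicitly in (\ref{eq:Phi}). We prove that the optimal file size for $r$ failures is
$$\Phi_k\bigl(\alpha-(r-1)\beta_2,\;\beta_1\bigr)+k(r-1)\beta_2 .$$
Thus every packet that a newcomer receives from another newcomer can be turned into a packet of storage carrying no redundancy among any $k$ nodes, and nothing better is possible. The range $\beta_1\ge2\beta_2$ contains the first family of corner points. For $k,r\ge2$ it is also the largest range in which this formula holds for all $\alpha$.

The outer bound builds on Tian's conditional copies \cite{Tian26} and on Duursma's ordered repair inequality \cite{Duursma}. The new step is to show that each round of copying relieves one more node of its dependence on the second phase, which is what makes the bound tight. The construction borrows the alternating parity check of determinant codes \cite{EM16,DLW}. The new ingredient is an auxiliary variable that controls the degree of the stored polynomial, and so lets each newcomer compute data that the others lack. Our codes have the parameters of the codes of \cite{SH11,WZ} at one end of the tradeoff, and twice those of determinant codes when $r=1$. For $d>k$ or $\beta_1<2\beta_2$ we obtain bounds but do not determine the optimum.

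Section~II states the problem. Section~III proves the outer bound and compares it with the cut-set bound. Section~IV constructs the codes and proves their optimality. Section~V concludes.

\section{Problem Description}
Fix integers with $1\le k\le d$, $r\ge1$ and $d+r\le n$. The file consists of $B$ independent uniform packets from an alphabet of size $q$, and entropies are taken to base $q$. An exact cooperative regenerating code has the following properties.
\begin{itemize}
\item Node $i$ stores a function $W_i$ of the file, consisting of $\alpha$ packets.
\item The contents of any $k$ nodes determine the file.
\item Any set $R$ of $r$ failed nodes can be repaired from any set $\mathcal H$ of $d$ other nodes. In the first phase, each $h\in\mathcal H$ sends each newcomer $\beta_1$ packets computed from $W_h$. In the second phase, each newcomer sends every other newcomer $\beta_2$ packets computed from what it received in the first phase. Newcomer $i$ then outputs $W_i$.
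\end{itemize}
All functions may be nonlinear, and the repair functions may depend on $R$ and $\mathcal H$. The repair bandwidth is $\gamma=d\beta_1+(r-1)\beta_2$. In \cite{WZ,SH13} each newcomer may choose its own helper set. This is a stronger requirement, so our outer bounds apply to it. Remark~\ref{rem:helpers} shows that our codes meet it over large fields.

Call $(\alpha,\beta_1,\beta_2,B)$ {\it achievable} if it is a limit of tuples obtained from the parameters of codes by scaling and by increasing $\alpha,\beta_1,\beta_2$. The {\it capacity} $\cp(\alpha,\beta_1,\beta_2)$ is the supremum of the achievable $B$. Using several codes over the same alphabet side by side adds their parameters, so convex combinations of these parameters are achievable. This is called {\it space sharing}.

The cut-set bound \cite{KLS,SH13} states that
\begin{equation}\label{eq:cut}
\cp\le\sum_{h}l_h\min\Bigl\{\alpha,\,\bigl(d-\sum_{t<h}l_t\bigr)\beta_1+(r-l_h)\beta_2\Bigr\}
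\end{equation}
for all integers $1\le l_h\le r$ with sum $k$.

Throughout the paper we write
\begin{equation}\label{eq:sigma}
\sigma=(d-k)\beta_1+(r-1)\beta_2 .
\end{equation}
For real $s$, $\beta\ge0$ and $1\le m\le k$, define
$$L_m(s,\beta)=\frac{(k+1)\bigl(k\beta+m(m-1)s\bigr)}{m(m+1)},$$
\begin{equation}\label{eq:Phi}
\Phi_k(s,\beta)=\min\{ks,\;L_1(s,\beta),\dots,L_k(s,\beta)\}.
\end{equation}
Substitution gives
\begin{equation}\label{eq:corner}
L_m\Bigl(\frac km,1\Bigr)=\frac{k(k+1)}{m+1},\quad
L_m\Bigl(\frac k{m-1},1\Bigr)=\frac{k(k+1)}{m},
\end{equation}
the second for $m\ge2$.

\section{An Outer Bound for Exact Cooperative Repair}
All random variables in this section are finite. For a sequence $X=(X_1,\dots,X_N)$ we write $X_{<i}=(X_1,\dots,X_{i-1})$. The first lemma is Tian's use \cite{Tian26} of the copy construction of Zhang and Yeung \cite{ZY}. We include its proof for completeness.

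\begin{lemma}\label{le:copy}
For any $X$ and $Z$ there is a random variable $Z'$, which determines $Z$, such that
\begin{itemize}
\item[$(a)$] $H(S|Z')\le H(S|X_{<i},Z)$ for every $i$ and every function $S$ of $X_i$;
\item[$(b)$] $H(X|Z)-H(X|Z')\le\sum_iH(X_i|Z)-H(X|Z)$.
\end{itemize}
\end{lemma}
\begin{proof}
Given $(X,Z)$, draw $Y_1,\dots,Y_N$ independently, where $Y_i$ follows the conditional law of $X_{<i}$ given $(X_i,Z)$. Let $Y=(Y_1,\dots,Y_N)$ and $Z'=(Z,Y)$. The triples $(X_i,Y_i,Z)$ and $(X_i,X_{<i},Z)$ have the same law, which gives $(a)$. For $(b)$,
\begin{align*}
I(X;Y|Z)&=H(Y|Z)-\sum_iH(Y_i|X_i,Z)\\
&\le\sum_iI(X_i;Y_i|Z)=\sum_iI(X_i;X_{<i}|Z).
\end{align*}
By the chain rule, the last sum is the right side of $(b)$.
\end{proof}

The next lemma concerns $g+1$ nodes that can repair one another only with some outside help.

\begin{lemma}\label{le:main}
Let $X=(X_1,\dots,X_{g+1})$ be such that any $g$ entries determine the remaining one. Let $M=H(X)$ and suppose $H(X_i)\le a$ for all $i$. For $j<i$, let $S_{ij}$ be a function of $X_i$ with $H(S_{ij})\le b$. Suppose that
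\begin{equation}\label{eq:defect}
H\bigl(X_j\,\big|\,X_{<j},(S_{ij})_{i>j}\bigr)\le c,\qquad 1\le j\le g .
\end{equation}
Then for $1\le m\le g$,
$$\binom{m+1}2(M-gc)\le\binom{g+1}2b+\binom m2(g+1)(a-c).$$
If $c=0$, this holds for every $m\ge1$.
\end{lemma}
\begin{proof}
Let $Z_0$ be constant, and obtain $Z_t$ from $Z_{t-1}$ by Lemma~\ref{le:copy}. Put
$$M_t=H(X|Z_t),\qquad C_t=\sum_{j<i}H(S_{ij}|Z_t),$$
$$\rho_t=\sum_iH(X_i|Z_t)-M_t .$$

We first bound $M_t$ from below. By $(a)$ and the chain rule, $\sum_iH(X_i|Z_t)\le M_{t-1}$. Together with $(b)$ this gives $\rho_t\le M_{t-1}-M_t\le\rho_{t-1}$. Hence
\begin{equation}\label{eq:Mt}
M_t\ge M-t\rho,\qquad\text{where }\rho=(g+1)a-M .
\end{equation}

Next we show that for $1\le t\le g+1$,
\begin{equation}\label{eq:tail}
H(X_j|X_{<j},Z_{t-1})=0\quad\text{for all }j\ge g+2-t .
\end{equation}
For $t=1$ this holds because $X_1,\dots,X_g$ determine $X_{g+1}$. Let $t\ge2$. By (\ref{eq:tail}) for $t-1$ and by $(a)$, the variable $Z_{t-1}$ determines every $X_i$ with $i\ge g+3-t$. So for $j\ge g+2-t$, the pair $(X_{<j},Z_{t-1})$ determines all $g$ entries other than $X_j$, and therefore determines $X_j$.

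For the remaining $j\le g+1-t$ we use (\ref{eq:defect}). Write $Z=Z_{t-1}$. Then
\begin{align*}
&H(X_j|X_{<j},Z)-c\\
&\quad\le I\bigl(X_j;(S_{ij})_{i>j}\,\big|\,X_{<j},Z\bigr)\\
&\quad=\sum_{i>j}I\bigl(X_j;S_{ij}\,\big|\,X_{<j},(S_{lj})_{j<l<i},Z\bigr)\\
&\quad\le\sum_{i>j}\bigl[H(S_{ij}|Z)-H(S_{ij}|X_{<i},Z)\bigr]\\
&\quad\le\sum_{i>j}\bigl[H(S_{ij}|Z_{t-1})-H(S_{ij}|Z_t)\bigr].
\end{align*}
The second inequality holds because $X_{<i}$ determines $X_{<j}$, $X_j$ and $(S_{lj})_{j<l<i}$. The third is $(a)$.

Every bracket in the last line is nonnegative, for any pair $j<i$. Summing over $j$ and using (\ref{eq:tail}), we obtain
\begin{equation}\label{eq:round}
M_{t-1}\le C_{t-1}-C_t+(g+1-t)c .
\end{equation}
If $c=0$, the displayed estimate can be used for all $j\le g$, so (\ref{eq:round}) holds for every $t\ge1$.

Now add (\ref{eq:round}) for $t=1,\dots,m$. Using $C_m\ge0$, $C_0\le\binom{g+1}2b$ and (\ref{eq:Mt}),
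\begin{align*}
\binom{g+1}2b&\ge\sum_{t=1}^m\bigl[M-gc-(t-1)(\rho-c)\bigr]\\
&=m(M-gc)-\binom m2(\rho-c).
\end{align*}
Since $\rho-c=(g+1)(a-c)-(M-gc)$, the lemma follows.
\end{proof}

\begin{theorem}\label{th:outer}
For all $n,k,d,r$ and all $\alpha,\beta_1,\beta_2$,
$$\cp(\alpha,\beta_1,\beta_2)\le k\sigma+\Phi_k(\alpha-\sigma,\beta_1).$$
\end{theorem}
\begin{proof}
Given a code, take $g=k$ and $X_i=W_i$ for $i\le k+1$. Any $k$ of these determine the file, so $M=B$ and $B\le k\alpha$.

For $j\le k$, consider the repair of $R=\{j\}\cup\{d+2,\dots,d+r\}$ from $\mathcal H=\{1,\dots,d+1\}\setminus\{j\}$. For $j<i\le k+1$, let $S_{ij}$ be the message from helper $i$ to newcomer $j$. The messages from helpers $i<j$ are functions of $X_{<j}$. All other messages to $j$ come from $d-k$ helpers and $r-1$ newcomers, and contain $\sigma$ packets in total. So (\ref{eq:defect}) holds with $c=\sigma$.

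Lemma~\ref{le:main} gives $B-k\sigma\le L_m(\alpha-\sigma,\beta_1)$ for $1\le m\le k$. These inequalities and $B\le k\alpha$ are linear and homogeneous, and have nonnegative coefficients on $\alpha,\beta_1,\beta_2$. Hence they hold for all achievable tuples.
\end{proof}

\subsection{Impossibility of meeting the cut-set bound}
Suppose $\beta_1\ge2\beta_2$. Then the right side of (\ref{eq:cut}) is smallest when every $l_h=1$. Indeed, $\min\{\alpha,\cdot\}$ is concave and increasing, so
\begin{multline*}
\sum_{u=0}^{l-1}\min\{\alpha,(d-i-u)\beta_1+(r-1)\beta_2\}\\
\le l\min\{\alpha,(d-i)\beta_1+(r-l)\beta_2\}.
\end{multline*}
With $s=\alpha-\sigma$, the cut-set bound is therefore
\begin{equation}\label{eq:cut2}
k\sigma+\sum_{j=1}^k\min\{s,j\beta_1\}.
\end{equation}

\begin{corollary}\label{co:gap}
Let $3\le k\le d$ and $\beta_1\ge2\beta_2$. If
\begin{equation}\label{eq:range}
\frac k{k-1}\,\beta_1<\alpha-\sigma<k\beta_1,
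\end{equation}
then the capacity is strictly below the cut-set bound.
\end{corollary}
\begin{proof}
Scale so that $\beta_1=1$, and let $f(s)=\sum_{j=1}^k\min\{s,j\}$. For $1\le s\le k$ with fractional part $\eta$, we have $f(s)=ks-\frac12s(s-1)-\frac12\eta(1-\eta)$. At $s=k/m$ this gives
$$f(s)-\frac{k(k+1)}{m+1}=\frac{s(s-1)(m-1)}{2(m+1)}-\frac{\eta(1-\eta)}2 .$$
For $m=1$ the difference is zero. For $m\ge2$ and $s\ge2$ it is at least $\frac13-\frac18$. For $1<s<2$ it equals $(s-1)\bigl(\frac k{m+1}-1\bigr)$. So it is zero for $m\in\{1,k-1\}$ and positive for $2\le m\le k-2$.

For $2\le m\le k-1$, the function $f-L_m(\cdot,1)$ is concave on $[k/m,k/(m-1)]$. By (\ref{eq:corner}) it is nonnegative at both ends. It is positive at some point: at one of the ends if $k\ge4$, and at $s=2$ if $k=3$. Hence it is positive in the interior. Thus $\Phi_k(s,1)<f(s)$ throughout (\ref{eq:range}), and Theorem~\ref{th:outer} completes the proof.
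\end{proof}

The range (\ref{eq:range}) contains the points $\alpha=\sigma+j\beta_1$ for $2\le j\le k-1$. So, apart from the MBCR point, no corner of the first family is achievable with exact repair, even by nonlinear codes.

\section{Explicit Construction of Optimal Codes}
In this section $d=k$. Fix a field $\mathbb F_q$ with $q\ge n$ and identify the nodes with distinct elements of $\mathbb F_q$. Fix an integer $m$ with $1\le m\le d$, and put
$$\mu=\binom{d-1}{m-1}.$$

Let $P_e$ be the space of polynomials in $Y$ of degree less than $e$. For polynomials $f_1,\dots,f_j$, write
$$f_1\wedge\dots\wedge f_j=\det\bigl[f_u(Y_v)\bigr]_{u,v=1}^j .$$
Let $\Lambda^jP_e$ be the span of these determinants with all $f_u\in P_e$, and let $\Lambda^0P_e=\mathbb F_q$. Wedge products of distinct monomials form a basis, so $\dim\Lambda^jP_e=\binom ej$. The elements of $\Lambda^jP_e$ change sign when two variables are swapped, and vanish when two variables are equal. We evaluate them at $j$-subsets of $\mathbb F_q$, listed in a fixed order. An element of $\Lambda^jP_e$ that vanishes at all $j$-subsets of a set of $e$ points vanishes on the whole product grid, and so is zero.

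We now introduce one more variable $T$. For a polynomial $f$ and $\omega\in\Lambda^{m-1}P_{d-1}$, define
$$\langle f,\omega\rangle=T\,(f\wedge\omega)-(Yf)\wedge\omega .$$
Laplace expansion gives
\begin{equation}\label{eq:laplace}
\langle f,\omega\rangle=\sum_{v=1}^m(-1)^{v-1}(T-Y_v)f(Y_v)\,\omega\bigl((Y_u)_{u\ne v}\bigr).
\end{equation}
Let $E$ be the space of all polynomials $G(Y_1,\dots,Y_m;T)$ of the form
\begin{equation}\label{eq:E}
G=A+TA'+\sum_{l=d-1}^{d+r-2}\langle Y^l,\omega_l\rangle ,
\end{equation}
where $A\in\Lambda^mP_d$, $A'\in\Lambda^mP_{d-1}$ and $\omega_l\in\Lambda^{m-1}P_{d-1}$. The coefficient of $T$ determines $A'$ and the $\omega_l$, so this representation is unique. Therefore
\begin{align*}
\alpha:=\dim E&=\binom dm+\binom{d-1}m+r\mu\\
&=2\binom{d-1}m+(r+1)\mu .
\end{align*}
If $f\in P_{d-1}$, then $\langle f,\omega\rangle$ has the form $A+TA'$. Hence $\langle f,\omega\rangle\in E$ for every $f\in P_{d+r-1}$.

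Repair rests on two properties of $E$.

\begin{property}\label{pro:deg}
For $G\in E$, the polynomial $G(Y_1,\dots,Y_m;Y_1)$ has degree less than $d$ in $Y_1$.
\end{property}
\begin{proof}
This is clear for $A+TA'$. In (\ref{eq:laplace}), setting $T=Y_1$ removes the term $v=1$. In every other term, $Y_1$ occurs only in the factor $Y_1-Y_v$ and in $\omega$, so its degree is at most $1+(d-2)$.
\end{proof}

\begin{property}\label{pro:int}
Let $\mathcal H$ be a set of $d$ points and $\Pi=\prod_{h\in\mathcal H}(Y-h)$. Suppose $G\in E$ satisfies $G(J;T)=0$ for every $m$-subset $J\subseteq\mathcal H$. Then
\begin{equation}\label{eq:ker}
G=\sum_{l=0}^{r-2}\langle Y^l\Pi,\omega_l\rangle,\qquad\omega_l\in\Lambda^{m-1}P_{d-1}.
\end{equation}
Further, let $R$ be a set of $r$ points outside $\mathcal H$, let $j\in R$, and let $\mathcal H'\subset\mathcal H$ have $d-1$ points. If also $G(i,I;j)=0$ for all $i\in R\setminus\{j\}$ and all $(m-1)$-subsets $I\subseteq\mathcal H'$, then $G=0$.
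\end{property}
\begin{proof}
The polynomials $Y^{d-1},\Pi,Y\Pi,\dots,Y^{r-2}\Pi$ form a basis of $P_{d+r-1}$ modulo $P_{d-1}$. So we can write
$$G=A+TA'+\langle Y^{d-1},\omega\rangle+\sum_{l=0}^{r-2}\langle Y^l\Pi,\omega_l\rangle$$
with $A,A',\omega,\omega_l$ in the same spaces as in (\ref{eq:E}). By (\ref{eq:laplace}), the last sum vanishes at every $m$-subset of $\mathcal H$. Hence so does the remaining part. Its coefficient of $T$ is $A'+Y^{d-1}\wedge\omega$, which lies in $\Lambda^mP_d$ and must be zero. This gives $A'=0$ and $\omega=0$. Then $A=0$ for the same reason, which proves (\ref{eq:ker}).

Since $\Pi$ vanishes on $I$, (\ref{eq:laplace}) now gives
$$G(i,I;j)=(j-i)\,\Pi(i)\sum_{l=0}^{r-2}\omega_l(I)\,i^l .$$
For fixed $I$, the sum is a polynomial in $i$ of degree at most $r-2$ with $r-1$ roots. So $\omega_l(I)=0$ for all $l$ and all $(m-1)$-subsets $I$ of $\mathcal H'$. As $|\mathcal H'|=d-1$, every $\omega_l$ is zero.
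\end{proof}

We can now define the code. Consider polynomials $F(X;Y_1,\dots,Y_m;T)$ that have degree less than $d+r$ in $X$, with the coefficient of each power of $X$ in $E$. Let $\mathcal C$ be the space of those satisfying
\begin{equation}\label{eq:check}
\sum_{v=0}^m(-1)^vF\bigl(Y_v;(Y_u)_{0\le u\le m,\,u\ne v};T\bigr)=0 .
\end{equation}

\begin{property}\label{pro:dim}
$\dim\mathcal C\ge d\alpha-2\binom d{m+1}$.
\end{property}
\begin{proof}
The space $\mathcal C$ is the kernel of the linear map on $P_{d+r}\otimes E$ that sends $f(X)G$ to $f\wedge G$, with $T$ treated as a scalar. Call the $r+1$ monomials $Y^{d-1},\dots,Y^{d+r-1}$ {\it high}. By (\ref{eq:E}), every $G\in E$ is a combination of wedge products of monomials with at most one high factor. So $f\wedge G$ is a combination of wedge products of $m+1$ monomials from $P_{d+r}$ with at most two high factors. Its coefficients have degree at most one in $T$. The rank of the map is therefore at most
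$$2\left[\binom{d-1}{m+1}+(r+1)\binom{d-1}m+\binom{r+1}2\mu\right].$$
This equals $2\binom d{m+1}+r\alpha$, while the domain has dimension $(d+r)\alpha$.
\end{proof}

Set $B=d\alpha-2\binom d{m+1}$, and fix $B$ linearly independent elements of $\mathcal C$. The file gives the coefficients of a linear combination $F$ of them. Node $i$ stores
$$F(i;Y_1,\dots,Y_m;T)\in E,$$
which takes $\alpha$ packets. We verify the two requirements.

(1) {\it Exact Cooperative Regeneration:} Let $R$ be the failed set and $\mathcal H$ the helper set. Fix $\mathcal H'\subset\mathcal H$ with $d-1$ elements.

In the first phase, helper $h$ sends newcomer $i$ the polynomials
\begin{equation}\label{eq:ph1}
F(h;i,I;T),\qquad I\subseteq\mathcal H\setminus\{h\},\ |I|=m-1 .
\end{equation}
Each has degree at most one in $T$, so $\beta_1=2\mu$. For an $m$-subset $J=\{h_1,\dots,h_m\}$ of $\mathcal H$, evaluating (\ref{eq:check}) at $(i,h_1,\dots,h_m)$ gives
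\begin{equation}\label{eq:own}
F(i;J;T)=\sum_{v=1}^m(-1)^{v-1}F(h_v;i,J\setminus\{h_v\};T).
\end{equation}
So newcomer $i$ knows $F(i;J;T)$ for all such $J$.

In the second phase, newcomer $i$ sends each other newcomer $j$ the values
\begin{equation}\label{eq:ph2}
F(j;i,I;j),\qquad I\subseteq\mathcal H',\ |I|=m-1 ,
\end{equation}
so $\beta_2=\mu$. We must show that $i$ can compute them. Let $I=\{h_1,\dots,h_{m-1}\}$. Evaluating (\ref{eq:check}) at $(j,i,h_1,\dots,h_{m-1})$ with $T=j$ gives
\begin{multline*}
F(j;i,I;j)=F(i;j,I;j)\\
+\sum_{v=1}^{m-1}(-1)^vF(h_v;j,i,I\setminus\{h_v\};j).
\end{multline*}
By Property~\ref{pro:deg}, each term on the right is the value at $Y=j$ of a polynomial of degree less than $d$. Newcomer $i$ knows each of these polynomials at $d$ points:
\begin{itemize}
\item The polynomial $F(i;Y,I;Y)$ is zero on $I$, and is given by (\ref{eq:own}) on $\mathcal H\setminus I$.
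\item The polynomial $F(h_v;Y,i,I\setminus\{h_v\};Y)$ is zero at $i$ and on $I\setminus\{h_v\}$. On $\mathcal H\setminus I$ it is given, up to sign, by the message (\ref{eq:ph1}) from $h_v$. This accounts for $1+(m-2)+(d-m+1)=d$ points.
\end{itemize}
Thus $i$ obtains (\ref{eq:ph2}) by interpolation.

At the end of the second phase, newcomer $j$ has two kinds of data about its lost polynomial $G=F(j;\,\cdot\,)$. From (\ref{eq:own}) it has $G(J;T)$ for all $m$-subsets $J\subseteq\mathcal H$. From (\ref{eq:ph2}) it has $G(i,I;j)$ for all $i\in R\setminus\{j\}$ and all $(m-1)$-subsets $I\subseteq\mathcal H'$. By Property~\ref{pro:int}, these values determine $G$.

(2) {\it Data Reconstruction:} A data-collector connected to $k=d$ nodes chooses any $r$ other nodes and simulates their repair. It then knows $F$ at $d+r$ values of $X$. Since $F$ has degree less than $d+r$ in $X$, interpolation recovers $F$ and hence the file.

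Using $\binom dm=\frac dm\mu$, we can summarize as follows.

\begin{theorem}\label{th:code}
Let $d=k$, $d+r\le n\le q$ and $1\le m\le d$. There is a linear exact cooperative regenerating code over $\mathbb F_q$ with
$$(\alpha,\beta_1,\beta_2,B)=\binom{d-1}{m-1}\cdot(\alpha_m,\,2,\,1,\,B_m),$$
where
$$\alpha_m=\frac{2d}m+r-1,\qquad B_m=\frac{2d(d+1)}{m+1}+d(r-1).$$
\end{theorem}

For $m=1$ this is the MBCR point, with $\alpha=2d+r-1$ and $B=d(d+r)$.

\begin{remark}\label{rem:helpers}
Suppose each newcomer $i$ uses its own helper set $\mathcal H_i$, with a $(d-1)$-subset $\mathcal H_i'$. All messages can be computed as before. By (\ref{eq:ker}) with $\mathcal H=\mathcal H_j$, newcomer $j$ can decode if a square matrix is invertible. Its rows are indexed by the pairs $(i,I)$ with $i\in R\setminus\{j\}$ and $I\subseteq\mathcal H_i'$. Its columns are indexed by the pairs $(l,\omega)$ with $0\le l\le r-2$ and $\omega$ in a basis of $\Lambda^{m-1}P_{d-1}$. Its entries are $\langle Y^l\Pi,\omega\rangle(i,I;j)$.

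Regard the points $i\in R\setminus\{j\}$ as indeterminates. By (\ref{eq:laplace}), each entry is $-i^{d+1+l}\omega(I)$ plus terms of lower degree in $i$. The matrix of these leading terms is the product of two invertible matrices. One is block diagonal with blocks $-i^{d+1}[\omega(I)]_{I,\omega}$, and the other is the Kronecker product of the Vandermonde matrix $[i^l]$ with an identity matrix. So the determinant is a nonzero polynomial in the node points. There are finitely many choices of $R$, $j$ and helper sets. Hence, for large $q$, one choice of node points works for all of them.
\end{remark}

\subsection{Optimality of the codes}
\begin{theorem}\label{th:main}
Let $d=k$, $d+r\le n$ and $\beta_1\ge2\beta_2$. Then for every $\alpha\ge0$,
$$\cp(\alpha,\beta_1,\beta_2)=\Phi_k\bigl(\alpha-(r-1)\beta_2,\beta_1\bigr)+k(r-1)\beta_2 .$$
\end{theorem}
\begin{proof}
Here $\sigma=(r-1)\beta_2$, and Theorem~\ref{th:outer} gives the upper bound. The case $\beta_1=0$ is trivial, so scale to $\beta_1=1$.

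The code of Theorem~\ref{th:code} built for one failure can also repair $r$ failures separately, with $\beta_2=0$. Scale this code and the code built for $r$ failures to $\beta_1=1$. Share space between them with weights $1-2\beta_2$ and $2\beta_2$. This achieves the given $\beta_1,\beta_2$ with
\begin{equation}\label{eq:pts}
\alpha=\frac km+\sigma,\qquad B=\frac{k(k+1)}{m+1}+k\sigma,
\end{equation}
for each $1\le m\le k$. Let $s=\alpha-\sigma$ for the given $\alpha$. There are three cases.
\begin{itemize}
\item If $k/m\le s\le k/(m-1)$ for some $2\le m\le k$, share space between the points (\ref{eq:pts}) for $m$ and $m-1$. By (\ref{eq:corner}), this achieves $k\sigma+L_m(s,1)$.
\item If $s\ge k$, the point for $m=1$ achieves $k\sigma+L_1(s,1)$.
\item If $s\le1$, scale the point for $m=k$ by $\alpha/(1+\sigma)\le1$. This achieves $k\alpha=k\sigma+ks$.
\end{itemize}
In each case the achieved value is at least $k\sigma+\Phi_k(s,1)$.
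\end{proof}

For $r=1$, Theorem~\ref{th:main} is the result of \cite{EM16,Tian26}. Outside the range (\ref{eq:range}), the values achieved in the proof equal (\ref{eq:cut2}). So for $d=k\ge3$ and $\beta_1\ge2\beta_2$, the cut-set bound is tight precisely when (\ref{eq:range}) fails.

The condition $\beta_1\ge2\beta_2$ cannot be relaxed. Let $k,r\ge2$ and let $\alpha$ be large. Then (\ref{eq:cut}) with $(l_h)=(2,1,\dots,1)$ is smaller than the formula of Theorem~\ref{th:main} by $2\beta_2-\beta_1$.

\subsection{Total repair bandwidth}
If only $\gamma$ is constrained, a code may choose $\beta_2>\beta_1/2$. The next theorem limits what this can gain over our codes, and shows what is lost without cooperation.

\begin{theorem}\label{th:gamma}
Let $d=k$, let $r$ divide $d$, and let $1\le m\le d$. Suppose $\alpha\le\alpha_m$ and $d\beta_1+(r-1)\be�_2\le2d+r-1$. Then
$$\cp(\alpha,\beta_1,\beta_2)\le B_m+\frac{m-1}{m+1}\,r(r-1).$$
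If moreover $\beta_2=0$, then
$$\cp(\alpha,\beta_1,0)\le B_m-(r-1)\frac{(2m-1)d-m^2+m-1}{m(m+1)} .$$
\end{theorem}
\begin{proof}
The bound $B-k\sigma\le L_m(\alpha-\sigma,\beta_1)$ can be written as
\begin{multline}\label{eq:I1}
\binom{m+1}2B\le\binom m2(d+1)\alpha+\frac{d+1}2\,d\beta_1\\
+\left(md-\binom m2\right)(r-1)\beta_2 .
\end{multline}
The second claim follows on substituting $\beta_2=0$, $\alpha=\alpha_m$ and $d\beta_1=2d+r-1$.

For the first claim, split $d+r$ nodes into $g+1=d/r+1$ groups of size $r$. Let $X_i$ be the contents of group $i$. Let $S_{ij}$ consist of the $r^2$ first-phase messages from group $i$ when group $j$ is repaired from the other groups. The second-phase messages are functions of the first-phase messages. So Lemma~\ref{le:main} applies with $a=r\alpha$, $b=r^2\beta_1$ and $c=0$, and gives
\begin{equation}\label{eq:Ir}
\binom{m+1}2B\le\binom m2(d+r)\alpha+\frac{d+r}2\,d\beta_1 .
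\end{equation}

In (\ref{eq:I1}) the coefficient of $(r-1)\beta_2$ is at least that of $d\beta_1$, because $md-\binom m2\ge d$. In (\ref{eq:Ir}) it is smaller. Hence some convex combination of the two inequalities has the form
$$\binom{m+1}2B\le c_1\alpha+c_2\gamma,\qquad c_1,c_2\ge0 .$$
Its right side is at most its value at $(\alpha,\beta_1,\beta_2)=(\alpha_m,2,1)$. At that point, the right side of (\ref{eq:I1}) equals $\binom{m+1}2B_m$, and the right side of (\ref{eq:Ir}) equals $\binom{m+1}2B_m+\binom m2r(r-1)$. Dividing by $\binom{m+1}2$ completes the proof.
\end{proof}

For fixed $m$ and $r\ge2$, cooperation therefore increases the file size by a fraction of order $1/d$. Any other division of $\gamma$ between the phases can add at most a further fraction $(m-1)r(r-1)/(2d^2)$.

For example, let $d=k=10$, $r=2$ and $m=2$. In units of $\mu=9$ packets, $\alpha=11$ and $\gamma=21$. The file sizes compare as follows.
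\begin{center}
\begin{tabular}{lr}
\hline
Space sharing between MSCR and MBCR & $72.4$\\
Upper bound without cooperation & $78.8$\\
Code of Theorem~\ref{th:code} & $83.3$\\
Upper bound for any division of $\gamma$ & $84.0$\\
Cut-set bound at $\beta_1=2$, $\beta_2=1$ & $90.0$\\
\hline
\end{tabular}
\end{center}

\section{Conclusion}
We have found the capacity of exact cooperative regenerating codes for $d=k$ and $\beta_1\ge2\beta_2$. Explicit polynomial codes attain it, and nonlinear codes cannot exceed it. For every $3\le k\le d$, exact repair falls strictly short of the cut-set bound throughout the range (\ref{eq:range}).

Two cases remain open. For $d>k$, it is natural to ask whether the same formula holds with $\Phi_k$ replaced by the single-failure capacity, and whether the codes of \cite{EM20,DLW} have cooperative versions that attain it. For $\beta_1<2\beta_2$, which includes the MSCR point, new constructions appear to be needed.

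\end{document}
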